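\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem*{Intro}{Theorem}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}

\title{Stability of Jack polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huh, Matherne, M\'esz\'aros and St.~Dizier proved that the coefficients of Schur polynomials are log-concave, and Khare, Matherne and St.~Dizier found that this can fail for Jack polynomials. We determine the real parameters $\alpha$ for which all Jack polynomials are stable, and those for which they are all Lorentzian. In both cases the answer is $\alpha=0,-1,-\frac12,-\frac13,\ldots$. For every $\alpha<0$, we prove that an individual Jack polynomial is stable if and only if its coefficients have one sign, and we identify the partitions for which this happens. As a corollary, the coefficients of every Jack polynomial at $\alpha=-1/k$ are ultra log-concave along root directions.
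\end{abstract}

\section{Introduction}

In this paper we decide when Jack polynomials satisfy a Lee--Yang theorem. A polynomial $f(x_1,\ldots,x_N)$ is called \textit{stable} if it does not vanish when all variables lie in the open upper half-plane. Stability is a source of real-rootedness and of negative dependence, see \cite{BBL}, \cite{COSW}, \cite{Wag}. A homogeneous stable polynomial with nonnegative coefficients is \textit{Lorentzian} in the sense of Br\"and\'en and Huh \cite{BH}. In particular, its coefficients are log-concave along the root directions $\epsilon_i-\epsilon_j$.

The Jack polynomials $J^{(\alpha)}_\lambda$ are symmetric polynomials indexed by a partition $\lambda$, whose coefficients are polynomials in a parameter $\alpha$. Up to scalars, they are products of elementary symmetric polynomials at $\alpha=0$, Schur polynomials at $\alpha=1$, and zonal polynomials at $\alpha=2$. Negative values of $\alpha$ arise in the study of symmetric polynomials vanishing on diagonals \cite{FJMM}. Since elementary symmetric polynomials are stable, it is natural to ask: \textit{for which $\alpha$ are the Jack polynomials stable, or Lorentzian?}

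Schur polynomials are not Lorentzian in general. It is shown in \cite{HMMS} that they become Lorentzian after each monomial $x^\gamma$ is replaced by $x^\gamma/\gamma!$, which is enough for log-concavity. The corresponding problem for Jack polynomials was taken up in \cite{KMS}. There it is shown that for $\alpha>1$ log-concavity fails already in two variables. Symmetric Lorentzian polynomials in general are studied in \cite{CQ}. To our knowledge, the only parameters at which log-concavity has been proved for all $\lambda$ and $N$ are $\alpha=0$ and $\alpha=1$, and stability has been proved only at $\alpha=0$.

Our first result treats each partition separately, at every negative parameter.

\begin{Intro}[Theorem \ref{main}]
Let $\alpha=-1/k$ with $k>0$ real, and suppose that $J=J^{(\alpha)}_\lambda(x_1,\ldots,x_N)$ is not zero. The following are equivalent.
\begin{enumerate}
\item $J$ is stable.
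\item $J$ or $-J$ is Lorentzian.
\item The nonzero coefficients of $J$ have the same sign.
\item The sequence $(\lambda_i+ki)_{i=1}^N$ is a rearrangement of $(\mu_i+ki)_{i=1}^N$ for a partition $\mu$ with $\mu_i-\mu_j<k(j-i)+1$ for all $i<j\le N$.
\end{enumerate}
\end{Intro}

Thus for $\alpha<0$, a sign change among the coefficients is the only obstruction to stability. Our second result answers the question above.

\begin{Intro}[Theorem \ref{class}]
Let $\alpha\in\mathbb{R}$ and $m\ge2$. The polynomials $J^{(\alpha)}_\lambda$ with $\lambda_1\le m$ are stable in every number of variables if and only if
$$
\alpha\in\left[-\tfrac{1}{m-1},\,0\right]\cup\left\{-1,-\tfrac12,\ldots,-\tfrac{1}{m-1}\right\}.
$$
The same holds with ``Lorentzian'' in place of ``stable''. In particular, all Jack polynomials are stable exactly when $\alpha=0$ or $-1/\alpha$ is a positive integer.
\end{Intro}

The proof uses the differential equation for Jack polynomials. At $\alpha=-1/k$, they are eigenfunctions of an operator $L=A-kB$, where $A$ is diagonal on monomials and $B$ is diagonal on products of elementary symmetric polynomials. The flow of $-A$ applies a Gaussian multiplier sequence in each variable. The flow of $B$ applies the same multiplier sequence to the polynomial $\prod_i(z-x_i)$ whose zeros are the variables. Both flows preserve stability, so $e^{-tL}$ does too. When the eigenvalue attached to $\mu$ is smaller than those of all lower partitions, this flow carries a product of elementary symmetric polynomials to the Jack polynomial with the same leading term. A Perron--Frobenius argument and the shifted symmetry of Jack coefficients \cite{Las}, \cite{OO} reduce everything to this case.

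Several of these ingredients are classical. The multiplier sequence is due to Laguerre, see \cite{PS}. The description of many-body flows by the zeros of a polynomial evolving linearly goes back to Calogero \cite{Cal}. Propagating a zero-free property with the Trotter formula is the method of Asano \cite{As} for the Heisenberg ferromagnet, and of Borcea, Br\"and\'en and Liggett \cite{BBL} for the symmetric exclusion process.

As corollaries, we obtain ultra log-concavity of Jack coefficients, real-rootedness of generating polynomials for their power sum coefficients, and stability of the multivariate Hermite polynomials. We do not settle whether the weaker, normalized Lorentzian property of \cite{HMMS} holds for $0<\alpha<1$.

\section{Jack polynomials}

\subsection{Definitions}
We follow the notation of \cite{Mac}. Let $\cP_N$ be the set of partitions with at most $N$ parts, padded by zeros to length $N$. We write $\le$ for the dominance order on partitions of the same size, and $\lambda'$ for the conjugate of $\lambda$. Let $\Lambda_N$ be the ring of real symmetric polynomials in $x_1,\ldots,x_N$, and let $\Lambda_N^n$ be its component of degree $n$. The monomial, elementary and power sum symmetric functions are $m_\lambda$, $e_\lambda$ and $p_\lambda$.

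For a partition $\lambda$ of $n$, let $J_\lambda=J^{(\alpha)}_\lambda$ be the Jack symmetric function, see \cite{Mac} Section VI.10 and \cite{St}. It is a linear combination of the $m_\nu$ with $\nu\le\lambda$. The coefficient of $m_{(1^n)}$ is $n!$, and the coefficient of $m_\lambda$ is
\begin{equation}\label{hook}
\prod_{s\in\lambda}\bigl(\alpha\,a(s)+l(s)+1\bigr),
\end{equation}
where $a(s)$ and $l(s)$ are the arm and leg of the box $s$. All monomial coefficients of $J_\lambda$ lie in $\mathbb{Z}[\alpha]$ by \cite{KS}. Hence $J_\lambda$ is defined for every real $\alpha$, and $J_\lambda(x_1,\ldots,x_N)\ne0$ whenever $N\ge n$. We also write
$$
J_\lambda=\sum_{|\rho|=n}\theta^\lambda_\rho(\alpha)\,p_\rho .
$$
Then $\theta^\lambda_\rho\in\mathbb{Q}[\alpha]$ and $\theta^\lambda_{(1^n)}=1$.

Until Section \ref{allpart}, we fix a real number $k>0$ and put $\alpha=-1/k$.

\begin{Definition}
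The \textit{spectrum} of $\lambda\in\cP_N$ is the multiset of the numbers
$$
y_i(\lambda)=\lambda_i+ki,\qquad i=1,\ldots,N.
$$
\end{Definition}

Partitions with the same spectrum have the same size.

\subsection{Differential operators}
Put $\vartheta_i=x_i\,\partial/\partial x_i$, and define operators on $\Lambda_N$ by
$$
A=\sum_{i}\vartheta_i^2,\qquad
B=\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(\vartheta_i-\vartheta_j),\qquad
L=A-kB.
$$
For $\lambda\in\cP_N$, put
$$
E_\lambda=\sum_i\bigl(\lambda_i^2-k(N+1-2i)\lambda_i\bigr).
$$
If $|\nu|=|\mu|$, then
\begin{equation}\label{energy}
E_\nu-E_\mu=\sum_i y_i(\nu)^2-\sum_i y_i(\mu)^2 .
\end{equation}
We also need the Sekiguchi operator
$$
D(u)=\prod_{i<j}(x_i-x_j)^{-1}\,
\det\Bigl(x_i^{N-j}\,(u+N-j+\alpha\vartheta_i)\Bigr)_{i,j=1}^N .
$$

\begin{Proposition}[\cite{Mac} Sections VI.3--4, Examples]\label{eigen}
Let $\lambda\in\cP_N$ and $d_\lambda(u)=\prod_i(u+N-i+\alpha\lambda_i)$. Then $D(u)m_\lambda-d_\lambda(u)m_\lambda$ is a combination of the $m_\nu$ with $\nu<\lambda$, and
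$$
D(u)J_\lambda=d_\lambda(u)J_\lambda,\qquad LJ_\lambda=E_\lambda J_\lambda .
$$
\end{Proposition}

These identities are usually stated for indeterminate $\alpha$. They specialize to $\alpha=-1/k$ because the coefficients of $J_\lambda$ are polynomials. Since
$$
d_\lambda(u)=\prod_i\bigl(u+N-y_i(\lambda)/k\bigr),
$$
the polynomial $d_\lambda(u)$ determines the spectrum of $\lambda$.

For $\mu,\nu\in\cP_N$, write $\mu\to\nu$ if $\nu$ is obtained from $\mu$ by replacing two entries $a,b$ with $a-b\ge2$ by $a-1,b+1$ and reordering. In this case $\nu<\mu$.

\begin{Lemma}\label{Bmat}
For $\mu\in\cP_N$,
$$
Bm_\mu=\Bigl(\sum_i(N+1-2i)\mu_i\Bigr)m_\mu+\sum_{\nu<\mu}b_{\mu\nu}m_\nu ,
$$
where $b_{\mu\nu}\ge0$, and $b_{\mu\nu}>0$ if $\mu\to\nu$. In particular, $Be_r=r(N-r)e_r$.
\end{Lemma}
\begin{proof}
The term of $B$ indexed by $i<j$ annihilates $x_i^ax_j^a$. For $a>b$, it sends $x_i^ax_j^b+x_i^bx_j^a$ to
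$$
(a-b)\Bigl(x_i^ax_j^b+x_i^bx_j^a+2\sum_{r=1}^{a-b-1}x_i^{a-r}x_j^{b+r}\Bigr).
$$
Sum over all pairs and use $\sum_{i<j}(\mu_i-\mu_j)=\sum_i(N+1-2i)\mu_i$. The last claim follows because $e_r=m_{(1^r)}$ and no partition is smaller than $(1^r)$.
\end{proof}

So $L$ is triangular in the monomial basis, with diagonal entries $E_\mu$. For $f=\sum_\nu c_\nu m_\nu$, the equation $Lf=Ef$ reads
\begin{equation}\label{rec}
(E_\nu-E)\,c_\nu=k\sum_{\rho>\nu}b_{\rho\nu}\,c_\rho\qquad\text{for all }\nu .
\end{equation}

\subsection{Reduced partitions}

\begin{Definition}
A partition $\mu\in\cP_N$ is \textit{reduced} if $y_i(\mu)<y_j(\mu)+1$ for all $1\le i<j\le N$.
\end{Definition}

\begin{Lemma}\label{red}
For $\mu\in\cP_N$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\mu$ is reduced.
\item[(b)] $E_\nu>E_\mu$ for all $\nu\in\cP_N$ with $\nu<\mu$.
\item[(c)] $E_\nu>E_\mu$ for all $\nu\in\cP_N$ with $\mu\to\nu$.
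\end{enumerate}
\end{Lemma}
\begin{proof}
Write $y_i=y_i(\mu)$. Assume (a), let $\nu<\mu$, and put $\delta_i=\nu_i-\mu_i$. Let $i_1\le\cdots\le i_d$ list the indices with $\delta_i<0$, each repeated $|\delta_i|$ times. Let $j_1\le\cdots\le j_d$ list those with $\delta_j>0$ in the same way. For every $r$,
$$
\#\{s:i_s\le r\}-\#\{s:j_s\le r\}=\sum_{i\le r}(\mu_i-\nu_i)\ge0 .
$$
Hence $i_s\le j_s$. No index occurs in both lists, so $i_s<j_s$. Since $\delta_i^2\ge|\delta_i|$, formula (\ref{energy}) gives
$$
E_\nu-E_\mu=\sum_i(2y_i\delta_i+\delta_i^2)\ge2\sum_{s=1}^d\bigl(y_{j_s}-y_{i_s}+1\bigr)>0 .
$$
This proves (b), and (b) clearly implies (c).

Assume (c), and let $i<j$. If $\mu_i-\mu_j\le1$, then $y_i-y_j\le1-k<1$. Otherwise, let $i'$ be the last index with $\mu_{i'}=\mu_i$, and let $j'$ be the first index with $\mu_{j'}=\mu_j$. Moving one box from row $i'$ to row $j'$ gives a partition $\nu$ with $\mu\to\nu$. Therefore
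$$
0<E_\nu-E_\mu=2(y_{j'}-y_{i'}+1)\le2(y_j-y_i+1),
$$
because $y_{i'}\ge y_i$ and $y_{j'}\le y_j$. This proves (a).
\end{proof}

\begin{Lemma}\label{sort}
Let $k$ be a positive integer and let $N>|\lambda|$. Then $\lambda$ has the same spectrum as a reduced partition in $\cP_N$.
\end{Lemma}
\begin{proof}
Write $y_i=y_i(\lambda)$. We have $y_{i+1}\le y_i+k$ and $y_N=kN$. Moreover, $y_N$ is the largest term. Indeed, $y_i\le kN$ is clear if $\lambda_i=0$. If $\lambda_i>0$, then $\lambda_i+i\le|\lambda|+1\le N$, so $y_i\le k(\lambda_i+i)\le kN$.

Let $z_1\le\cdots\le z_N$ be the increasing rearrangement of the $y_i$. Starting from a position where it equals $z_i$, the sequence $y$ reaches its maximum by steps that go up by at most $k$. It takes no value strictly between $z_i$ and $z_{i+1}$, so $z_{i+1}-z_i\le k$. Thus the integers $\mu_i=z_i-ki$ weakly decrease to $\mu_N=0$. They form a partition with the same spectrum as $\lambda$. It is reduced because $z$ is weakly increasing.
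\end{proof}

\subsection{Dependence on the spectrum}
We use the following consequence of the theory of shifted Jack polynomials.

\begin{Proposition}[\cite{Las}, based on \cite{OO}]\label{shift}
Regard $\alpha$ as an indeterminate, and let $\rho$ be a partition with no part equal to $1$. There is a polynomial $\Theta_\rho\in\mathbb{Q}(\alpha)[\lambda_1,\ldots,\lambda_N]$, symmetric in the variables $\lambda_i-i/\alpha$, such that
$$
\Theta_\rho(\lambda)=\theta^\lambda_{\rho\cup(1^{|\lambda|-|\rho|})}(\alpha)
$$
for all $\lambda\in\cP_N$ with $|\lambda|\ge|\rho|$.
\end{Proposition}

\begin{Lemma}\label{same}
If $\lambda,\mu\in\cP_N$ have the same spectrum, then $J_\lambda=J_\mu$ at $\alpha=-1/k$.
\end{Lemma}
\begin{proof}
The partitions in $\cP_N$ of size at least $|\rho|$ are Zariski dense in $\mathbb{Q}^N$. So each coefficient of $\Theta_\rho$, as a polynomial in $\lambda_1,\ldots,\lambda_N$, is a $\mathbb{Q}$-linear combination of finitely many of its values at such partitions. These values lie in $\mathbb{Q}[\alpha]$, and hence so do the coefficients.

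We may therefore put $\alpha=-1/k$ in $\Theta_\rho$ and in the identities expressing its symmetry. The result is a symmetric polynomial in the variables $\lambda_i+ki$, so $\Theta_\rho(\lambda)=\Theta_\rho(\mu)$. As $|\lambda|=|\mu|$, all power sum coefficients of $J_\lambda$ and $J_\mu$ agree.
\end{proof}

For example, take $k=1$ and $N=5$. The partitions $(2,2)$ and $(2,1,1)$ both have spectrum $\{3,3,4,4,5\}$, and the second one is reduced. Accordingly,
$$
J^{(-1)}_{(2,2)}=J^{(-1)}_{(2,1,1)}=4m_{(2,1,1)}+24m_{(1,1,1,1)} .
$$

\section{Stable polynomials and the flow of $L$}

\subsection{Definitions}
Let $\HH=\{z\in\mathbb{C}:\operatorname{Im}z>0\}$.

\begin{Definition}
A polynomial $f\in\mathbb{C}[x_1,\ldots,x_N]$ is \textit{stable} if it has no zero in $\HH^N$. By convention, the zero polynomial is also stable.
\end{Definition}

We will use the following standard facts.
\begin{itemize}
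\item Stability is preserved by products, by differentiation, by setting variables equal to each other, and by giving variables real values. By Hurwitz's theorem, it is also preserved by limits of polynomials of bounded degree. See \cite{Wag} Section 2.
\item The nonzero coefficients of a real homogeneous stable polynomial have the same sign, see \cite{COSW} Theorem 6.1.
\item A homogeneous stable polynomial with nonnegative coefficients is Lorentzian, see \cite{BH} Proposition 2.2.
\end{itemize}
From the definition of Lorentzian polynomials in \cite{BH}, we need only two properties. Their coefficients are nonnegative, and the Hessian of a Lorentzian quadratic form has at most one positive eigenvalue. The zero polynomial counts as Lorentzian.

Each $e_r$ with $1\le r\le N$ is stable. Indeed, if $x\in\HH^N$, then by the Gauss--Lucas theorem all zeros of the $(N-r)$th derivative of $\prod_i(z-x_i)$ lie in $\HH$. Its value at $z=0$ is a multiple of $e_r(x)$, so $e_r(x)\ne0$.

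\subsection{Polynomials in one variable}

\begin{Lemma}\label{gauss}
Let $t>0$ and $p(z)=\sum_jp_jz^j\in\mathbb{C}[z]$.
\begin{enumerate}
\item[(a)] If $p$ has no zero in $\HH$, then neither does $\sum_je^{-tj^2}p_jz^j$.
\item[(b)] If $p$ is monic of degree $N$ with all zeros in $\HH$, then so is
$$
G_tp=\sum_je^{tj(N-j)}p_jz^j .
$$
\end{enumerate}
\end{Lemma}
\begin{proof}
For $c>0$ and $z\in\HH$, we have
$$
p(z)+\frac zc\,p'(z)=\frac{z\,p(z)}{c}\Bigl(\frac cz+\sum_\zeta\frac1{z-\zeta}\Bigr),
$$
where $\zeta$ runs over the zeros of $p$ with multiplicity. Under the hypothesis of (a), every term in the parentheses has negative imaginary part. So multiplying $p_j$ by $1+j/c$ preserves the absence of zeros in $\HH$. Rescaling $z$ by a positive number does too. Hence so does multiplying $p_j$ by
$$
(1+j/c)^Me^{-Mj/c}
$$
for any positive integer $M$. With $c=\sqrt{M/2t}$, this factor tends to $e^{-tj^2}$ as $M\to\infty$. The limiting polynomial is not zero, and Hurwitz's theorem gives (a).

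Let $U$ be the set of monic polynomials of degree $N$ with all zeros in $\HH$. Applying (a) to $p(-e^{tN}z)$ shows that no element of $G_t(U)$ has a zero in the open lower half-plane. The map $G_t$ is a homeomorphism of the space of monic polynomials of degree $N$, and $U$ is open. So $G_t(U)$ is open. If one of its elements had a real zero, we could move that zero slightly downward and remain in $G_t(U)$, which is impossible. This proves (b).
\end{proof}

\subsection{Preservation of stability}
The operators $A$, $B$ and $L$ act on the finite-dimensional space $\Lambda_N^n$, so their exponentials are defined.

\begin{Proposition}\label{flow}
Let $f\in\Lambda_N^n$ be stable and let $t>0$. Then $e^{-tA}f$, $e^{tB}f$ and $e^{-tL}f$ are stable.
\end{Proposition}
\begin{proof}
We may assume $f\ne0$. We have $e^{-tA}=\prod_ie^{-t\vartheta_i^2}$, and the $i$th factor multiplies $x_i^j$ by $e^{-tj^2}$. Fix the variables other than $x_i$ in $\HH$ and apply Lemma \ref{gauss}(a). This shows that each factor preserves the absence of zeros in $\HH^N$, so $e^{-tA}f$ is stable.

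The operator $B$ is a derivation of $\Lambda_N=\mathbb{R}[e_1,\ldots,e_N]$. By Lemma \ref{Bmat}, $e^{tB}$ is the algebra automorphism
$$
e_r\mapsto e^{tr(N-r)}e_r .
$$
Given $x\in\HH^N$, define $x'$ up to order by
$$
\prod_i(z-x_i')=G_t\prod_i(z-x_i).
$$
Then $e_r(x')=e^{tr(N-r)}e_r(x)$ for all $r$, and therefore
$$
(e^{tB}f)(x)=f(x').
$$
By Lemma \ref{gauss}(b), $x'\in\HH^N$, so this value is not zero. Hence $e^{tB}f$ is stable.

Finally, the Lie--Trotter formula for matrices gives
$$
e^{-tL}f=\lim_{M\to\infty}\bigl(e^{-tA/M}e^{ktB/M}\bigr)^Mf .
$$
Since $k>0$, every term of this sequence is stable, and so is the limit.
\end{proof}

\section{Stability of Jack polynomials}

We can now state the main result.

\begin{Theorem}\label{main}
Let $k>0$ be real, let $\lambda\in\cP_N$, and suppose that $J=J^{(-1/k)}_\lambda(x_1,\ldots,x_N)$ is not zero. The following are equivalent.
\begin{enumerate}
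\item $J$ is stable.
\item $J$ or $-J$ is Lorentzian.
\item The nonzero coefficients of $J$ have the same sign.
\item $\lambda$ has the same spectrum as a reduced partition $\mu\in\cP_N$.
\end{enumerate}
\end{Theorem}

We first treat reduced partitions, for which the Jack polynomial is the long-time limit of the flow of $L$.

\subsection{The limit of the flow}

\begin{Proposition}\label{ground}
If $\mu\in\cP_N$ is reduced, then $J_\mu(x_1,\ldots,x_N)$ is stable.
\end{Proposition}
\begin{proof}
Let $V\subset\Lambda_N$ be the span of the $m_\nu$ with $\nu\le\mu$, and let $V'$ be the span of those with $\nu<\mu$. Both spaces are $L$-invariant. By Lemma \ref{red}, every eigenvalue of $L$ on $V'$ is a real number greater than $E_\mu$. Hence the $E_\mu$-eigenspace of $L$ in $V$ is one-dimensional, and it is spanned by a unique vector
$$
P\in m_\mu+V' .
$$
By Proposition \ref{eigen}, $J_\mu$ is a real multiple of $P$.

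The product $e_{\mu'}=\prod_je_{\mu'_j}$ is stable, and it also lies in $m_\mu+V'$, see \cite{Mac} Section I.2. Write $e_{\mu'}=P+g$ with $g\in V'$. Then
$$
e^{tE_\mu}e^{-tL}e_{\mu'}=P+e^{-t(L-E_\mu)}g .
$$
The left side is stable for all $t>0$ by Proposition \ref{flow}. The last term tends to $0$ as $t\to\infty$, since the eigenvalues of $L-E_\mu$ on $V'$ are positive. So $P$ is stable.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Assume (4). By Lemma \ref{same}, $J=J_\mu(x_1,\ldots,x_N)$, which is stable by Proposition \ref{ground}. This gives (1). The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from the general facts in Section 3.1.

Assume (3), and choose the sign so that
$$
f=\pm J=\sum_\nu c_\nu m_\nu,\qquad c_\nu\ge0 .
$$
Let $\mu\in\cP_N$ be maximal in the dominance order among the partitions with $c_\mu>0$. By the triangularity in Proposition \ref{eigen}, the coefficient of $m_\mu$ in $D(u)f=d_\lambda(u)f$ gives $d_\mu(u)=d_\lambda(u)$. So $\mu$ and $\lambda$ have the same spectrum. By (\ref{energy}), $E_\mu=E_\lambda$.

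Now let $\mu\to\nu$. Equation (\ref{rec}) and Lemma \ref{Bmat} give
$$
(E_\nu-E_\mu)\,c_\nu=k\sum_{\rho>\nu}b_{\rho\nu}c_\rho\ge k\,b_{\mu\nu}\,c_\mu>0 .
$$
Since $c_\nu\ge0$, it follows that $E_\nu>E_\mu$. By Lemma \ref{red}, $\mu$ is reduced. This proves (4).
\end{proof}

\subsection{Classification of the parameters}\label{allpart}
We now let $\alpha$ be any real number.

\begin{Theorem}\label{class}
For $\alpha\in\mathbb{R}$ and an integer $m\ge2$, the following are equivalent.
\begin{enumerate}
\item[(a)] $J^{(\alpha)}_\lambda(x_1,\ldots,x_N)$ is stable for all $N$ and all $\lambda$ with $\lambda_1\le m$.
\item[(b)] $J^{(\alpha)}_\lambda(x_1,\ldots,x_N)$ is Lorentzian for all $N$ and all $\lambda$ with $\lambda_1\le m$.
\item[(c)] Either $-\frac1{m-1}\le\alpha\le0$, or $-1/\alpha$ is a positive integer.
\end{enumerate}
Consequently, all Jack polynomials are stable, or all are Lorentzian, if and only if $\alpha\in\{0,-1,-\frac12,-\frac13,\ldots\}$.
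\end{Theorem}
\begin{proof}
Assume (c). Setting variables to zero preserves stability, so it suffices to prove (a) for $N>|\lambda|$. If $\alpha=-1/k$ with $k$ a positive integer, apply Lemma \ref{sort} and Theorem \ref{main}. If $\alpha=-1/k$ with $k>m-1$ real, then
$$
y_i(\lambda)-y_j(\lambda)\le m-k<1\qquad\text{for }i<j .
$$
So $\lambda$ is reduced, and Proposition \ref{ground} applies. The case $\alpha=0$ follows by letting $k\to\infty$.

Assume (a). For $N\ge|\lambda|$, the nonzero coefficients have one sign, and one of them is $|\lambda|!$. So all monomial coefficients of the symmetric function $J_\lambda$ are nonnegative. Together with stability, this gives (b).

Finally, suppose that (c) fails. If $\alpha>0$, the quadratic form
$$
J_{(2)}(x_1,x_2)=(1+\alpha)(x_1^2+x_2^2)+2x_1x_2
$$
is positive definite, so it is not Lorentzian. Otherwise $\alpha=-1/k$, where $0<k<m-1$ and $k$ is not an integer. Put $r=\lceil k\rceil\le m-1$. By (\ref{hook}), the coefficient of $x_1^{r+1}$ in $J_{(r+1)}$ is
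$$
\prod_{i=1}^{r}\Bigl(1-\frac ik\Bigr).
$$
Only the last factor is negative, and none is zero. So $J_{(r+1)}$ has a negative coefficient, and (b) fails.
\end{proof}

\section{Log-concavity and real zeros}

In this section $\alpha=-1/k$, and $\lambda$ is a partition of $n$. We assume that $k$ is a positive integer, or a positive real number with $k\ge\lambda_1-1$. By Theorem \ref{class}, $J_\lambda$ is then stable with nonnegative coefficients in any number of variables. (If $\lambda_1\le1$, it is $n!\,e_n$.) Let $\epsilon_1,\ldots,\epsilon_N$ be the standard basis of $\mathbb{Z}^N$.

\begin{Corollary}\label{ulc}
Write $J_\lambda(x_1,\ldots,x_N)=\sum_\gamma c_\gamma x^\gamma$. If $i\ne j$ and $\gamma_i,\gamma_j\ge1$, then
$$
c_\gamma^2\ \ge\ \Bigl(1+\frac1{\gamma_i}\Bigr)\Bigl(1+\frac1{\gamma_j}\Bigr)\,
c_{\gamma+\epsilon_i-\epsilon_j}\,c_{\gamma-\epsilon_i+\epsilon_j}.
$$
\end{Corollary}
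\begin{proof}
We may assume $|\gamma|=n$. Put $\gamma^\pm=\gamma\pm(\epsilon_i-\epsilon_j)$. Apply $\partial^{\gamma-\epsilon_i-\epsilon_j}$ to $J_\lambda$, and then set $x_i=z$, $x_j=1$ and all other variables to zero. The result is the real stable polynomial
$$
\tfrac12\,\gamma^+!\,c_{\gamma^+}z^2+\gamma!\,c_\gamma z+\tfrac12\,\gamma^-!\,c_{\gamma^-}.
$$
Its discriminant is nonnegative, which is the stated inequality.
\end{proof}

\begin{Corollary}
Let $w=(w_1,\ldots,w_r)$ be real. Substituting $p_1=s$ and $p_j=p_j(w)$ for $j\ge2$ in $J_\lambda$ gives a polynomial in $s$ with only real zeros. The polynomial
$$
\sum_{0\le j\le n/2}\theta^\lambda_{(2^j1^{n-2j})}(\alpha)\,s^{n-2j}
$$
also has only real zeros.
\end{Corollary}
\begin{proof}
Evaluate $J_\lambda$ at $w_1,\ldots,w_r$ and $M$ further variables, each equal to $(s-p_1(w))/M$. This is a stable polynomial in $s$. As $M\to\infty$, it tends to the first polynomial, which is real and monic of degree $n$. For the second, take $w_1=\cdots=w_r=r^{-1/2}$ and let $r\to\infty$. Then $p_2(w)=1$ and $p_j(w)\to0$ for $j\ge3$.
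\end{proof}

The argument of Proposition \ref{flow} also applies to the rational Calogero--Moser operator
$$
\Delta=\sum_i\partial_i^2+\frac2\alpha\,C,\qquad C=\sum_{i<j}\frac{\partial_i-\partial_j}{x_i-x_j}.
$$
Up to normalization, $e^{-\Delta/4}J_\lambda$ is the multivariate Hermite polynomial, see \cite{BF}.

\begin{Corollary}
The polynomial $e^{-t\Delta}J_\lambda(x_1,\ldots,x_N)$ is stable for every $t>0$.
\end{Corollary}
\begin{proof}
Let $p\in\mathbb{C}[z]$ have no zero in $\HH$. Unless $p$ is constant, $p'/p$ has negative imaginary part on $\HH$. So $p+cp'$ has no zero in $\HH$ for real $c$. Factoring $1-t\partial^2/M$ into two such operators and letting $M\to\infty$ in $(1-t\partial^2/M)^M$, we see that $e^{-t\partial^2}p$ has no zero in $\HH$. Hence $e^{-t\sum_i\partial_i^2}$ preserves stability. As in the proof of Lemma \ref{gauss}(b), $e^{-t\partial^2}$ also preserves the set of monic polynomials of degree $N$ with all zeros in $\HH$.

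The operator $C$ is a derivation of $\Lambda_N$. For $\chi(z)=\prod_i(z-x_i)$, we have
$$
C\chi=-\sum_{i<j}\frac{\chi(z)}{(z-x_i)(z-x_j)}=-\tfrac12\,\chi''(z).
$$
Thus $(e^{tC}f)(x)=f(x')$, where $x'$ lists the zeros of $e^{-t\partial_z^2/2}\chi$. So $e^{tC}$ preserves stability in $\Lambda_N$. Since $-\Delta=-\sum_i\partial_i^2+2kC$, the Lie--Trotter formula on symmetric polynomials of degree at most $n$ completes the proof.
\end{proof}

Consider finally the weaker property studied in \cite{HMMS} and \cite{KMS}: that the coefficients of all Jack polynomials are nonnegative and log-concave along root directions. It fails for $\alpha>1$ by \cite{KMS}, and it holds for $\alpha=1$ by \cite{HMMS}. Corollary \ref{ulc} and the proof of Theorem \ref{class} show that for $\alpha\le0$ it holds exactly at $\alpha=0,-1,-\frac12,\ldots$. The interval $0<\alpha<1$ is not covered by our method. There the Jack polynomial is a limit of the flow of $\alpha A+B$, and $e^{tA}$ does not preserve stability for $t>0$.

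\end{document}
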